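\documentclass[a4paper,leqno]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brd}{\operatorname{Brd}}
\newcommand{\abrd}{\operatorname{abrd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\stat}[1]{\par\medskip\noindent(#1)\ }

\begin{document}
\title{On fields of prescribed Brauer dimension and\\
infinite absolute Brauer $p$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Chipchakov: in every
characteristic $q$ and for every $k\ge1$, some field $E$ of Brauer
dimension $k$ has infinite absolute Brauer $p$-dimension at all primes
$p\nmid q(q-1)$ (at all odd primes, if $q=0$), and for $q>0$ one may
also require $[E:E^q]=\infty$. A single tower of Puiseux series fields
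serves all characteristics. Its Brauer group is read off from Witt's
description of $\Br(F((t)))$, so neither the theory of division
algebras over general Henselian fields nor Albert's theory of
$q$-algebras is needed.
\end{abstract}

\section{Introduction}

Given a field $E$, write $\Br(E)$ for its Brauer group and $d(E)$ for
the class of finite-dimensional central division $E$-algebras. An
algebra $D\in d(E)$ has a degree $\deg(D)=[D:E]^{1/2}$ and an exponent
$\exp(D)$, the order of its class $[D]$ in $\Br(E)$. We use three
elementary facts about these numbers (see \cite{P}, Sects.~13.4 and
14.4):

\stat{1.1} (a) $\exp(D)$ divides $\deg(D)$, and they have the same prime
divisors.

(b) $\deg(D)$ divides $[R:E]$, for each finite extension $R/E$ splitting
$D$.

(c) $D\otimes_ER\in d(R)$, if $[R:E]$ is finite and prime to $\deg(D)$.

\medskip
Let $\mathbb P$ be the set of primes. For $p\in\mathbb P$, the Brauer
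$p$-dimension $\Brd_p(E)$ is the least integer $n\ge0$ such that
$\deg(D)\le\exp(D)^n$ for all $D\in d(E)$ of $p$-power exponent, or
$\infty$ if there is none. The Brauer dimension is
$\Brd(E)=\sup_p\Brd_p(E)$. The absolute Brauer $p$-dimension
$\abrd_p(E)$ is the supremum of $\Brd_p(R)$ over the finite separable
extensions $R/E$.

For local and global fields all these invariants equal $1$. Chipchakov
\cite{Ch1} showed that in general $\Brd(E)$ gives no bound on
$\abrd_p(E)$, and so settled a problem from the survey \cite{ABGV}. Our
aim is to simplify the proof of his theorem.

\section{The main results}

Problem~4.4 of \cite{ABGV} asks the following:

\stat{2.1} Does finiteness of the Brauer dimension pass from a field to
its finitely-generated extensions?

\medskip
Fix $q\in\mathbb P\cup\{0\}$. Put $N=2$ if $q=0$ and $N=q(q-1)$ if $q>0$,
and let $P_q$ be the set of prime divisors of $N$. The negative answer
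to (2.1) comes from the main result of \cite{Ch1}, numbered Theorem~2.2
there.

\begin{theo}[Chipchakov]\label{main}
For every integer $k\ge1$ there is a field $E$ of characteristic $q$
such that $\Brd(E)=k$, $\abrd_p(E)=\infty$ for all
$p\in\mathbb P\setminus P_q$, and, in case $q>0$, $[E:E^q]=\infty$.
\end{theo}

We prove it in the following more precise form, where $\eps_p$ denotes a
primitive $p$-th root of unity.

\begin{theo}\label{precise}
For every integer $k\ge1$ there is a field $E$ of characteristic $q$
such that:

{\rm (a)} $\Brd_p(E)=0$ for $p\in P_q$, and $\Brd_p(E)=k$ for
$p\in\mathbb P\setminus P_q$;

{\rm (b)} $\Brd_p(E(\eps_p))=\infty$ for $p\in\mathbb P\setminus P_q$;

{\rm (c)} $[E:E^q]=\infty$, if $q>0$.
\end{theo}

Thus (2.1) fails already for cyclotomic extensions. By \cite{Ch2},
Theorem~2.1, it then fails for every transcendental finitely-generated
extension of $E$ as well.

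The proof in \cite{Ch1} rests on formulae for the Brauer $p$-dimensions
of Henselian fields. These are derived from the Jacob--Wadsworth theory
\cite{JW}, Morandi's theorem \cite{Mo} and a reduction to prime
exponent. For $q>0$, the value $k$ is produced at the prime $q$, using
composite valuations, a maximal tame totally ramified extension and
Albert's theory of $q$-algebras. For $q=0$, the result is deduced from a
second theorem, on prescribed sequences $\abrd_p,\Brd_p$ (\cite{Ch1},
Theorem~2.3), which we neither use nor reprove. More general formulae
and sequences are obtained in \cite{Ch3}, again by means of \cite{JW},
and another argument for $q=0$ is given in \cite{Ch2}, Example~6.2.

Several ideas below are Chipchakov's: a field with infinitely many
series variables and few roots of unity; the adjunction of roots of the
variables; the control of $\Brd_p$ by the characters of the residue
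field; and the passage to a dense separably closed subfield (\cite{Ch1},
Lemmas~3.1, 4.4 and 4.6). The simplification is to produce $k$ at the
primes outside $P_q$ in every characteristic, and to remove all primes
of $P_q$ together, by extracting $N$-power roots of each variable as
soon as it is introduced. Every field of the tower is then perfect.
Witt's theorem therefore applies at each step and yields the whole
Brauer group, in the explicit form (4.1). Only valuations of rank one
occur.

We write $\G_F$ for the absolute Galois group of a field $F$, $X(F)$ for
the group of continuous homomorphisms $\G_F\to\mathbb Q/\mathbb Z$, and
$X'(F)$ for the subgroup of characters of order prime to $N$. A
character and its restrictions to extension fields are denoted by the
same letter. Characters of order $p$ are called independent if they are
linearly independent over $\mathbb F_p$. All fields have characteristic
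$q$. Section~3 contains the preliminaries and three lemmas. Section~4
adds a lemma on imperfect subfields and proves the theorems.

\section{Preliminaries on Puiseux series fields and preparation for the
proof of Theorem \ref{precise}}

Let $\chi\in X(F)$ have order $n$, let $Z/F$ be the cyclic extension it
defines, and let $\sigma$ be the generator of $\G(Z/F)$ with
$\chi(\sigma)=1/n$. For $a\in F^*$, the cyclic algebra $(\chi,a)$ is
$\bigoplus_{j=0}^{n-1}Zx^j$, with $xz=\sigma(z)x$ and $x^n=a$. Its class
$[\chi,a]\in\Br(F)$ is additive in $\chi$ and in $a$ (that is,
$[\chi,ab]=[\chi,a]+[\chi,b]$), and is compatible with scalar extension
(\cite{S}, Ch.~XIV, \S1). Our main tool is Witt's theorem (\cite{Wi};
see \cite{S}, Ch.~XII, \S3):

\stat{3.1} If $F$ is perfect, then
$(\beta,\chi)\mapsto\beta+[\chi,t]$ is an isomorphism
$\Br(F)\oplus X(F)\to\Br(F((t)))$.

\medskip
For any field $F$, put
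\[
F\{t\}=\bigcup_{m\ge0}F((t^{1/N^m})).
\]
The following properties are immediate; the last one holds because
$q\mid N$ when $q>0$.

\stat{3.2} $F$ is algebraically closed in $F\{t\}$, and
$L\otimes_FF\{t\}=L\{t\}$ for each finite extension $L/F$. If $F$ is
perfect, then so is $F\{t\}$.

\medskip
We also use freely that $\Br$ and $X$ take unions of chains of fields to
direct limits, and that an algebra which is a division algebra over
every member of a chain is one over the union.

Call a field \emph{admissible} if it is perfect and contains no $\eps_p$
with $p\in\mathbb P\setminus P_q$. The first lemma supplies the bottom
of our tower, by Waterhouse's method of realizing profinite groups.

\begin{lemm}\label{base}
There is an admissible field $K$ such that $\G_K$ is the free profinite
group of rank $k$ and $\Br(K)=0$.
\end{lemm}

\begin{proof}
Let $C$ be an algebraic closure of the prime field. Let $\varphi$ be its
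Frobenius automorphism if $q>0$, and complex conjugation if $q=0$. Then
$\varphi(\eps_p)\ne\eps_p$ for all $p\notin P_q$. Let $G$ be the free
profinite group on $g_1,\dots,g_k$, acting continuously on $C$ with each
$g_i$ acting as $\varphi$. Adjoin to $C$ an indeterminate $x_c$ for each
coset $c$ of each open normal subgroup of $G$, and put $gx_c=x_{gc}$.
The action of $G$ on the resulting field $M$ is faithful and has open
stabilizers. Hence $M/M^G$ is Galois with group $G$, by the profinite
form of Artin's theorem \cite{Wa}.

Extend each $g_i$ to an automorphism $\sigma_i$ of an algebraic closure
$\overline M$, and let $K\supseteq M^G$ be the fixed field of
$\sigma_1,\dots,\sigma_k$. Then $K$ is admissible and the $\sigma_i$
generate $\G_K$ topologically. The surjection $G\to\G_K$,
$g_i\mapsto\sigma_i$, has restriction to $M$ as a left inverse, so it is
an isomorphism. Finally, by the Kummer sequence, the $n$-torsion of
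$\Br(K)=H^2(G,\overline M^{\,*})$ is a quotient of
$H^2(G,\mu_n(\overline M))$, which vanishes because $G$ is free.
\end{proof}

The next lemma will give the upper bounds. The absence of roots of unity
is used only here.

\begin{lemm}\label{step}
If $F$ is admissible, then so is $F\{t\}$, and:

{\rm (a)} restriction $X'(F)\to X'(F\{t\})$ is an isomorphism;

{\rm (b)} $(\beta,\chi)\mapsto\beta+[\chi,t]$ is an isomorphism
$\Br(F)\oplus X'(F)\to\Br(F\{t\})$.
\end{lemm}

\begin{proof}
Admissibility and the injectivity in (a) follow from (3.2). Put
$s_m=t^{1/N^m}$.

(a) Every element of $X'(F\{t\})$ comes from $X'(F((s_m)))$, for some
$m$. So it suffices to show that a cyclic extension $Z/F((s_m))$ of
degree prime to $N$ is unramified, and hence comes from $F$. Let $I$ be
its inertia group, $\pi$ a uniformizer of $Z$, and $\widehat Z$ the
residue field. The ramification is tame, so the residue $\theta(\sigma)$
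of $\sigma(\pi)/\pi$ defines an injective homomorphism
$\theta\colon I\to\widehat Z^*$, independent of $\pi$ (\cite{S},
Ch.~IV, \S2). Each $\tau\in\G(Z/F((s_m)))$ commutes with $\sigma$, whence
\[
\tau\bigl(\sigma(\pi)/\pi\bigr)=\sigma(\tau\pi)/\tau\pi .
\]
As $\tau\pi$ is again a uniformizer, $\tau$ fixes $\theta(\sigma)$. Thus
$\theta(I)$ is a subgroup of $F^*$ of order prime to $N$. It is trivial,
since $F$ is admissible.

(b) Use (3.1) to identify $\Br(F((s_m)))$ with $\Br(F)\oplus X(F)$. Since
$s_m=s_{m+1}^N$, the map to $\Br(F((s_{m+1})))$ is the identity on
$\Br(F)$ and multiplication by $N$ on $X(F)$. Multiplication by $N$ is
bijective on $X'(F)$, and its powers kill the $p$-primary parts of
$X(F)$ for $p\in P_q$. Hence the subgroup $\Br(F)\oplus X'(F)$ at level
$m=0$ maps isomorphically onto the direct limit $\Br(F\{t\})$.
\end{proof}

The lower bounds will come from Hilbert's twisted series, applied in the
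classical way (cf.\ \cite{P}, Ch.~19).

\begin{lemm}\label{twist}
Let $L$ be a field and $p\in\mathbb P\setminus P_q$.

{\rm (a)} If $D\in d(L)$, then $D\otimes_LL\{t\}\in d(L\{t\})$.

{\rm (b)} If $\chi_1,\dots,\chi_r\in X(L)$ are independent characters of
order $p$, then $A=(\chi_1,u_1)\otimes\dots\otimes(\chi_r,u_r)$ is a
division algebra over $L_r=L\{u_1\}\cdots\{u_r\}$.
\end{lemm}

\begin{proof}
(a) The algebra is the union of the division rings $D((t^{1/N^m}))$.

(b) We use induction on $r$, the case $r=0$ being trivial. Let $Z/L$ and
$\sigma$ be the extension and the generator attached to $\chi_r$, and
let $A'$ be the product of the first $r-1$ factors over $L_{r-1}$. The
characters $\chi_1,\dots,\chi_{r-1}$ stay independent over $Z$. By (3.2)
and the inductive hypothesis for $Z$, the ring $\Delta=A'\otimes_LZ$ is
a division ring. So is the ring $\Delta((x))$ of Laurent series twisted
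by the rule $x\delta=(1\otimes\sigma)(\delta)x$. On setting $u_r=x^p$,
this ring becomes the algebra $A'\otimes(\chi_r,u_r)$ over
$L_{r-1}((u_r))$. Its degree $p^r$ is prime to $N$, so by (1.1)~(c) it
remains a division algebra over each $L_{r-1}((u_r^{1/N^m}))$, and hence
over $L_r$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{precise}}

The following lemma is needed only for the condition $[E:E^q]=\infty$.
Its last assertion is of the kind that \cite{Ch1} draws from Cohn's
theorem \cite{Co}. We prove it directly from Hensel's lemma.

\begin{lemm}\label{dense}
Let $q>0$ and $\Omega=F\{t\}$, for a field $F$. Then there is a field
$E$ with $F\subseteq E\subseteq\Omega$ and $[E:E^q]=\infty$, such that
$D\otimes_E\Omega\in d(\Omega)$ for every $D\in d(E)$.
\end{lemm}

\begin{proof}
Being uncountable, $\mathbb F_q((t))$ contains an infinite set $Y$
algebraically independent over $\mathbb F_q(t)$. Comparing coefficients
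shows that $F$ and $\mathbb F_q((t))$ are linearly disjoint over
$\mathbb F_q$. Hence $Y$ is algebraically independent over $F(t)$, and so
over $\Lambda=F(t^{1/N^m}: m\ge0)$. Let $E$ be the separable closure of
$\Lambda(Y)$ in $\Omega$. The derivations $\partial/\partial y$,
$y\in Y$, extend from $\Lambda(Y)$ to $E$ and vanish on $E^q$. Therefore
$Y$ is linearly independent over $E^q$, and $[E:E^q]=\infty$.

Let $D\in d(E)$, and suppose that $D\otimes_E\Omega$ is not a division
algebra. Then it contains an idempotent $e\ne0,1$. Write
$f_a\in\Omega[T]$ for the characteristic polynomial of left
multiplication by $a\in D\otimes_E\Omega$, so that $f_e=T^i(T-1)^j$ with
$i,j>0$. The coefficients of $f_a$ are polynomials in the coordinates of
$a$ relative to an $E$-basis of $D$, and $E\supseteq\Lambda$ is
$t$-adically dense in $\Omega$. So there is $a\in D$ for which $f_a$ has
integral coefficients and reduces to $T^i(T-1)^j$. Hensel's lemma,
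applied in a field $F((t^{1/N^m}))$ containing these coefficients, gives
$f_a=gh$ with $g,h\in\Omega[T]$ monic, nonconstant and coprime.

The coefficients of $g$ and $h$ are algebraic over $E$, hence purely
inseparable over $E$. For large $\nu$, then,
$f_a^{q^\nu}=g^{q^\nu}h^{q^\nu}$ is a factorization into nonconstant
coprime polynomials of $E[T]$. But $D$ is a vector space over the field
$E[a]$, so $f_a$ is a power of the irreducible minimal polynomial of $a$
over $E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Take $K$ from Lemma \ref{base} and put
\[
K_0=K,\qquad K_i=K_{i-1}\{t_i\}\ \ (i\ge1),\qquad
K_\infty=\bigcup_{i\ge0}K_i,\qquad \Omega=K_\infty\{t_\infty\}.
\]
Let $E=\Omega$ if $q=0$. If $q>0$, let $E$ be given by Lemma \ref{dense}
for $F=K_\infty$; this ensures (c). In both cases
$K_\infty\subseteq E\subseteq\Omega$, and every $D\in d(E)$ remains a
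division algebra over $\Omega$.

\smallskip
\emph{Upper bounds.} By Lemma \ref{step} and passage to the union, each
$K_i$, $i\le\infty$, is admissible and has $X'(K_i)=X'(K)$. Since
$\Br(K)=0$, the same lemma shows that the map
\begin{equation}\tag{4.1}
\bigoplus_{1\le i\le\infty}X'(K)\longrightarrow\Br(\Omega),\qquad
(\chi_i)\longmapsto\sum_i[\chi_i,t_i],
\end{equation}
is an isomorphism. Let $D\in d(E)$ have exponent $n$, and write
$[D\otimes_E\Omega]=\sum[\chi_i,t_i]$ as in (4.1). Then $n\chi_i=0$ for
all $i$. So all $\chi_i$ vanish over the maximal abelian extension $R/K$
of exponent dividing $n$, whose Galois group is
$(\mathbb Z/n\mathbb Z)^k$. Thus $R\Omega$ splits the division algebra
$D\otimes_E\Omega$, and (1.1)~(b) gives
\[
\deg(D)\mid n^k .
\]
If $n$ is a power of some $p\in P_q$, then all $\chi_i$ are zero and
$\deg(D)=1$. Hence $\Brd_p(E)\le k$ for all $p$, and $\Brd_p(E)=0$ for
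$p\in P_q$.

\smallskip
\emph{Lower bounds.} Fix $p\in\mathbb P\setminus P_q$, and let $\eps$ be
$1$ or $\eps_p$. We claim:

\stat{4.2} If $K_j(\eps)$ has $r\ge1$ independent characters of order
$p$, for some finite $j$, then $d(E(\eps))$ contains an algebra of
exponent $p$ and degree $p^r$.

\medskip
Indeed, by (3.2), adjoining $\eps$ to our tower gives the same tower
over $K(\eps)$. Lemma \ref{twist}~(b) provides a division algebra over
$K_{j+r}(\eps)$ which is a product of $r$ cyclic algebras of degree $p$.
By Lemma \ref{twist}~(a) it stays a division algebra all the way up to
$\Omega(\eps)$, and so over the intermediate field $E(\eps)$. By
(1.1)~(a), its exponent there is $p$. This proves (4.2).

The field $K$ has $k$ independent characters of order $p$. So (4.2),
with $\eps=1$ and $j=0$, yields $\Brd_p(E)\ge k$, which completes (a).

Now let $\eps=\eps_p$ and $r\ge1$. Suppose that
$t_1^{a_1}\cdots t_r^{a_r}$ is a $p$-th power in $K_r(\eps)$. Its
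$t_r$-adic order $a_r$ lies in $p\mathbb Z[1/N]$, so $p\mid a_r$, and its
leading coefficient $t_1^{a_1}\cdots t_{r-1}^{a_{r-1}}$ is a $p$-th power
in $K_{r-1}(\eps)$. By induction, $p$ divides every $a_i$. By Kummer
theory, $t_1,\dots,t_r$ therefore define $r$ independent characters of
order $p$ of $K_r(\eps)$, and (4.2) yields $\Brd_p(E(\eps_p))\ge r$. As
$r$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E$ from Theorem \ref{precise}. Part (a) gives $\Brd(E)=k$. For
$p\notin P_q$, the extension $E(\eps_p)/E$ is finite and separable, so
(b) gives $\abrd_p(E)=\infty$. The remaining assertion is (c).
\end{proof}

\begin{rema}
When $q>0$ and $k=1$, one may take $K=\mathbb F_q$ in place of Lemma
\ref{base}. When $q=0$, the group $\G_K$ acts on the roots of unity
through complex conjugation. In that case the single quadratic extension
$E(\sqrt{-1})$ has infinite Brauer $p$-dimension for every odd $p$.
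\end{rema}

\end{document}
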